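\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[numbers,sort]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\bA}{\bm{A}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bu}{\bm{u}}

\title{One Dollar Each and a Little Charity:\\ Optimal Subsidies for Monotone Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much money is needed to remove all envy when $m$ indivisible items are shared among $n$ agents whose valuations are monotone, with marginal values at most one?
For additive valuations the answer is one dollar per agent and $n-1$ in total, while the best published total for monotone valuations is $O(n^{3/2}\sqrt{\log n})$.
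We prove that one dollar per agent suffices for \emph{all} monotone valuations, provided that fewer than $n$ items may be donated to charity.
No agent envies the donated set, and under this requirement the total $n-1$ is optimal.
The allocation is also EFX before any money is paid. With EF1 in place of EFX, it can be computed in polynomial time.
When every item must be allocated, we obtain a total subsidy of $O(n+m/n^{1/3})$, which is linear for $m=O(n^{4/3})$, and a subsidy of three per agent whenever there are at most $\sqrt n$ distinct valuations.
Whether a linear total suffices for every instance without charity remains open.
\end{abstract}

\section{Introduction}
A division of resources is \emph{envy-free}~\cite{Foley} if every agent likes her own share at least as much as any other share.
With indivisible items this can be impossible to achieve, as a single item wanted by everybody shows.

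One response is to ask for less.
\emph{Envy-freeness up to one item} (EF1) tolerates envy that disappears when some item is deleted from the envied bundle, and it can always be achieved for monotone valuations~\cite{Lipton,Budish}.
\emph{Envy-freeness up to any item} (EFX)~\cite{CKMPSW} requires that deleting an arbitrary item works.
It cannot always be achieved~\cite{Akrami}, but it can if fewer than $n$ items, which nobody envies, are donated to charity~\cite{CKMS}.

Another response is to keep exact envy-freeness and pay subsidies.
Scale the valuations so that the marginal value of an item is at most one.
The single-item instance then needs a total subsidy of $n-1$, and no instance is known to need more.
\citet{Brustle} proved a conjecture of \citet{HS} by showing that one dollar per agent, and hence $n-1$ in total, suffices for additive valuations.

Much less is known for general monotone valuations.
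\citet{Brustle} obtained a total of $2(n-1)^2$, and \citet{Kawase} reduced it to $(n^2-n-1)/2$ for $n\ge3$.
Recently, \citet{DS} reached $O(n^{3/2}\sqrt{\log n})$ by a topological argument.
They ask whether a linear total is possible, and whether their own bound can be attained in polynomial time.
These results all choose a partition first and then estimate the envy that accumulates along paths of up to $n$ agents.

\subsection*{Our Results}
Our main result is that the optimal bound for additive valuations holds for all monotone valuations once a little charity is allowed.
We show that there is always an envy-free allocation with a subsidy of at most $1$ per agent and $n-1$ in total that leaves at most $n-1$ items unallocated (Theorem~\ref{thm:main}).
If there are only $t$ distinct valuations, then at most $t-1$ items are left.
Nobody envies the set of unallocated items, and the subsidy bounds are then best possible (Example~\ref{ex:tight}).
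The allocation is also EFX, so the theorem strengthens the charity theorem of \citet{CKMS}: the same amount of charity buys EFX without money and exact envy-freeness with one dollar each.
If EFX is weakened to EF1, the outcome can be computed in polynomial time from value oracles.
We also prove a counterpart for monotone chores (Theorem~\ref{thm:chores}), and we show that without any charity one dollar each can satisfy all agents but one (Corollary~\ref{cor:one}).

The proof never lets a subsidy exceed one.
A bundle receives a new item only when its subsidy is exactly one, so that withdrawing the dollar is enough to prevent envy.
The enlarged bundle may have to change hands.
We therefore enlarge several bundles at once and pass them around a cycle, which is possible as long as $n$ items are available.

We then place the remaining items in two broad situations, both in polynomial time.
First, every instance has an envy-free allocation of all items with a total subsidy of at most $3n+8m/n^{1/3}$ (Theorem~\ref{thm:items}).
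This is linear for $m=O(n^{4/3})$, whereas to our knowledge a linear total was available only for $m=O(n)$.
It also improves on the bound of~\cite{DS} for $m=O(n^{11/6})$.
Second, three dollars per agent suffice, for any number of items, if there are at most $\sqrt n$ distinct valuations or if half of the agents share a valuation (Theorem~\ref{thm:types}).

We fall short of answering the question of~\cite{DS} in full: we do not prove a linear bound for allocations of all items when both the number of items and the number of distinct valuations are large.

\subsection*{Related Work}
Envy-free allocation with money was first studied for agents who receive one item each~\cite{Maskin,Aragones}.
\citet{HS} began the study of worst-case subsidies for bundles.
Apart from additive goods, the bound $n-1$ is known for additive mixtures of goods and chores~\cite{LMS}, matroid rank valuations~\cite{Goko}, valuations with marginals in $\{0,1\}$~\cite{Barman}, and monotone valuations on multigraphs~\cite{LSSX}.
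For arbitrary valuations with bounded marginals, a total of $O(n^{3/2}\sqrt{\log n})$ is known when $n$ is a prime power~\cite{DF}.

Donating items to obtain fairness was proposed by \citet{CGH}.
\citet{CKMS} proved the bound of $n-1$ donated items for EFX under monotone valuations, and \citet{Mahara} lowered it to $n-2$.
These results give no control of subsidies beyond the quadratic bounds above.

Several of our tools have earlier sources.
The closest algorithm is that of \citet{Barman}, which adds one item at a time to a most subsidized bundle and relies on the marginals being $0$ or $1$.
Passing bundles around cycles goes back to \citet{Lipton}, and our cycles resemble the rotations of stable matching~\cite{IL}.
Raising utilities by shortest paths is standard in assignment markets~\cite{SS,DGS}, and the use of inclusion-minimal desirable sets to obtain EFX comes from~\cite{CKMS}.

\section{Preliminaries}
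Let $N=\{1,\dots,n\}$ be the set of agents and $M$ a set of $m$ items.
We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.
Agent $i$ has a valuation $v_i\colon 2^M\to\mathbb{R}$ with $v_i(\emptyset)=0$, accessed through a value oracle.
Except in Theorem~\ref{thm:chores}, we assume that
\[
0\le v_i(S+g)-v_i(S)\le 1\qquad (i\in N,\ S\subseteq M,\ g\in M).
\]
The agents are partitioned into $t$ \emph{types}, and agents of the same type have the same valuation.
Our algorithms receive this partition as input; one may always take $t=n$.

An \emph{allocation} is a tuple $\bA=(A_1,\dots,A_n)$ of pairwise disjoint subsets of $M$, called \emph{bundles}.
Its \emph{pool} is $P=M\setminus\bigcup_i A_i$, and $\bA$ is \emph{complete} if $P=\emptyset$.
For a subsidy vector $\bp\in\mathbb{R}_+^N$, the pair $(\bA,\bp)$ is \emph{envy-free} if $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j\in N$.
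Subtracting $\min_i p_i$ from every subsidy preserves envy-freeness, so a bound of $1$ per agent yields a bound of $n-1$ in total.

The next three properties do not involve money.
An allocation is \emph{EFX} if $v_i(A_i)\ge v_i(A_j-g)$ for all $i,j\in N$ and all $g\in A_j$.
It is \emph{EF1} if, for all $i,j\in N$ with $A_j\ne\emptyset$, this inequality holds for some $g\in A_j$.
Its pool is \emph{unenvied} if $v_i(A_i)\ge v_i(P)$ for all $i\in N$.

\subsection{Utility Levels and Allowances}
It is convenient to describe an outcome by the utilities of the agents.
For a vector $\bu\in\mathbb{R}^N$ of \emph{levels}, define the \emph{allowance} of a set $S\subseteq M$ by
\[
q_{\bu}(S)=\min_{i\in N}\bigl(u_i-v_i(S)\bigr).
\]
This is the largest subsidy that can accompany $S$ without lifting any agent above her level.
Agent $i$ \emph{accepts} $S$ if she attains the minimum.
Every set is accepted by some agent.
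We call $S$ \emph{full} if $q_{\bu}(S)=1$.
Allowances do not decrease when levels increase, and our assumption on the marginals gives
\begin{equation}\label{eq:lip}
q_{\bu}(S)-1\le q_{\bu}(S+g)\le q_{\bu}(S).
\end{equation}

A pair $(\bA,\bu)$ is \emph{supported} if every agent $i$ accepts $A_i$.
In this case the numbers $p_i=q_{\bu}(A_i)$ satisfy
\begin{equation}\label{eq:ef}
v_i(A_i)+p_i=u_i\ge v_i(A_j)+p_j\qquad(i,j\in N),
\end{equation}
so $(\bA,\bp)$ is envy-free whenever $\bp\ge0$.
By \eqref{eq:ef}, agents of the same type have the same level, and hence they accept the same sets.

The \emph{acceptance graph} of a supported pair has vertex set $N$ and an arc $(i,j)$ whenever $j\neq i$ accepts $A_i$.
Paths are simple and may have length zero.
The following lemma raises the levels as far as a cap on some of the allowances permits.

\begin{lemma}\label{lem:raise}
Let $(\bA,\bu)$ be supported, and let $C\subseteq N$ be a nonempty set with $q_{\bu}(A_i)\le1$ for all $i\in C$.
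In polynomial time we can find $\bu'\ge\bu$ such that $(\bA,\bu')$ is supported, $q_{\bu'}(A_i)\le1$ for all $i\in C$, and in the acceptance graph of $(\bA,\bu')$ every agent has a path to an agent of $C$ whose bundle is full.
\end{lemma}
\begin{proof}
Put $p_i=q_{\bu}(A_i)$ and $\ell(i,j)=u_j-v_j(A_i)-p_i$.
Then $\ell(i,j)\ge0$ and $\ell(i,i)=0$.
Take the complete digraph on $N$ with lengths $\ell$, and add a sink with an arc of length $1-p_i\ge 0$ from each $i\in C$.
Let $d_i$ be the distance from $i$ to the sink, and set $u'_i=u_i+d_i$.
For all $i,j\in N$,
\[
u'_j-v_j(A_i)=p_i+\ell(i,j)+d_j\ge p_i+d_i .
\]
Equality holds if $j=i$, and also if $(i,j)$ lies on a shortest path to the sink.
Thus $(\bA,\bu')$ is supported, $q_{\bu'}(A_i)=p_i+d_i$, and the arcs between agents on such shortest paths belong to the new acceptance graph.
Finally, every $i\in C$ has $d_i\le1-p_i$, with equality when $i$ is the last agent on a shortest path.
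\end{proof}

After this step, each level is $1$ plus a signed sum of at most $2n$ oracle values, as one sees by following a path to a full bundle.
Hence the numbers do not grow when the lemma is applied repeatedly.

We also use the following operation on a supported pair.
Let $S\subseteq P$, and let $(i_0,\dots,i_h)$ be a path in the acceptance graph such that $i_0$ accepts $S$.
To \emph{insert} $S$ along this path is to give $S$ to $i_0$, to give $A_{i_{r-1}}$ to $i_r$ for $r=1,\dots,h$, and to \emph{release} $A_{i_h}$ to the pool.
The new allocation is supported by the same levels.

\section{Optimal Subsidy with a Little Charity}\label{sec:charity}
A \emph{state} is a supported pair $(\bA,\bu)$ in which every bundle has an allowance in $[0,1]$.
It is \emph{saturated} if every agent has a path in the acceptance graph to an agent with a full bundle.
Lemma~\ref{lem:raise} with $C=N$ makes any state saturated.
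This section rests on the following lemma.

\begin{lemma}\label{lem:rotate}
Let $(\bA,\bu)$ be a saturated state with $|P|\ge t$.
Suppose that, for each full bundle $A_i$ and each $g\in P$, we are given a set $S_{i,g}\subseteq A_i+g$ with $0\le q_{\bu}(S_{i,g})\le1$.
Then in polynomial time we can replace one or more full bundles $A_i$ by sets $S_{i,g_i}$, with distinct items $g_i\in P$, and reassign the bundles so that the result is a state with the same levels.
\end{lemma}

By \eqref{eq:lip}, the choice $S_{i,g}=A_i+g$ is always admissible, and it makes the pool smaller.
So alternating Lemmas~\ref{lem:raise} and~\ref{lem:rotate} leads from the empty allocation, with all levels equal to $1$, to a state with fewer than $t$ items in the pool.
With more care we obtain our main theorem.

\begin{theorem}\label{thm:main}
For monotone valuations, there is an envy-free pair $(\bA,\bp)$ such that
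\begin{enumerate}
\item[\textup{(i)}] $\max_i p_i\le1$ and $\sum_i p_i\le n-1$,
\item[\textup{(ii)}] the pool is unenvied and has at most $t-1\le n-1$ items, and
\item[\textup{(iii)}] $\bA$ is EFX.
\end{enumerate}
If EFX is replaced by EF1 in \textup{(iii)}, such a pair can be computed in polynomial time.
\end{theorem}

Some charity is unavoidable in this statement, since complete EFX allocations need not exist~\cite{Akrami}.
The subsidies cannot be reduced either.

\begin{example}\label{ex:tight}
Let $n\ge2$, and let there be one item, worth $1$ to every agent.
If the pool is unenvied, then the item is allocated.
Each of the other $n-1$ agents then needs a subsidy of at least $1$.
\end{example}

We now prove the lemma, and then the two parts of the theorem.

\begin{proof}[Proof of Lemma~\ref{lem:rotate}]
Let $h(i)$ be the least number of arcs on a path from $i$ to an agent with a full bundle.
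In each type choose a \emph{representative} with the least value of $h$.
Since $|P|\ge t$, we can assign distinct items $g_i\in P$ to the representatives $i$.
For each representative $i$, define a set $B_i$ and a representative $f(i)$ as follows.
\begin{itemize}
\item If $h(i)=0$, put $B_i=S_{i,g_i}$. Choose an agent who accepts $B_i$, and let $f(i)$ be the representative of her type.
\item If $h(i)>0$, put $B_i=A_i$. Choose an arc $(i,j)$ with $h(j)=h(i)-1$, and let $f(i)$ be the representative of the type of $j$. Note that $h(f(i))<h(i)$.
\end{itemize}
In both cases $f(i)$ accepts $B_i$, and the allowance of $B_i$ lies in $[0,1]$.

The map $f$ has a cycle $Z$, possibly a fixed point.
The value of $h$ cannot decrease at every step of $Z$, so $Z$ contains an agent with $h(i)=0$.
Give $B_i$ to $f(i)$ for each $i\in Z$, and leave all other agents with their bundles.
The new bundles are pairwise disjoint because the items $g_i$ are distinct.
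Every agent accepts her new bundle, so we have obtained a state with levels $\bu$.
\end{proof}

All the properties in Theorem~\ref{thm:main} that do not involve money come from one observation.
In a state, for every agent $i$ and every set $X$,
\begin{equation}\label{eq:unenvied}
q_{\bu}(X)\ge1\quad\Longrightarrow\quad v_i(X)\le u_i-1\le v_i(A_i).
\end{equation}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:main}]
Call a set $S$ \emph{lean} if $q_{\bu}(S-g)\ge1$ for every $g\in S$, and call a state lean if all its bundles are lean.
A lean set stays lean when the levels increase.
The empty allocation with all levels equal to $1$ is a lean state.
For a fixed allocation, the vectors $\bu$ that make it a lean state form a closed set, which is bounded because $v_i(A_i)\le u_i\le v_i(A_i)+1$.
As there are finitely many allocations, we may choose a lean state $(\bA,\bu)$ that
\begin{enumerate}
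\item[(a)] maximizes $\sum_i u_i$,
\item[(b)] subject to (a), has the fewest full bundles, and
\item[(c)] subject to (a) and (b), has the smallest pool.
\end{enumerate}
By (a) and Lemma~\ref{lem:raise}, this state is saturated.
In particular some bundle is full, and so $q_{\bu}(\emptyset)\ge1$.

Every set $T$ with $q_{\bu}(T)<1$ has a lean subset with allowance in $[0,1)$.
Indeed, let $S$ be an inclusion-minimal subset of $T$ with $q_{\bu}(S)<1$.
It is lean by minimality and nonempty because $q_{\bu}(\emptyset)\ge1$.
Hence $q_{\bu}(S)\ge0$ by \eqref{eq:lip}.

Suppose that $q_{\bu}(P)<1$.
Take a lean set $S\subseteq P$ with allowance in $[0,1)$.
Insert $S$ along a path from an agent who accepts it to an agent with a full bundle.
This gives a lean state with the same levels and one full bundle fewer, contrary to (b).
Thus $q_{\bu}(P)\ge1$.

Suppose next that $|P|\ge t$.
For a full bundle $A_i$ and $g\in P$, we have $q_{\bu}(A_i+g)\le1$.
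If equality holds, put $S_{i,g}=A_i+g$; this set is lean by \eqref{eq:lip}.
Otherwise, let $S_{i,g}$ be a lean subset of $A_i+g$ with allowance in $[0,1)$.
Lemma~\ref{lem:rotate} gives a lean state with the same levels.
If some set $S_{i,g_i}$ that it uses is not full, then the number of full bundles decreases, contrary to (b).
Otherwise this number is unchanged and the pool shrinks, contrary to (c).
Thus $|P|\le t-1$.

By \eqref{eq:ef}, the allowances of the bundles are subsidies in $[0,1]$ that eliminate envy.
Subtracting their minimum gives (i).
Applying \eqref{eq:unenvied} to $X=P$ and to the sets $X=A_j-g$ shows that the pool is unenvied and that $\bA$ is EFX.
\end{proof}

The replacement of bundles by subsets may take many steps.
For the algorithm we use a procedure in which bundles only grow.
It has two parameters, $k$ and $s$, whose purpose will become clear in Section~\ref{sec:complete}.

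\begin{lemma}\label{lem:fill}
Let $k\ge0$ and $s\ge1$ be integers with $k+\lfloor m/s\rfloor<n$.
In polynomial time we can compute a supported pair $(\bA,\bu)$, and mark each bundle as \emph{open} or \emph{closed}, so that
\begin{enumerate}
\item[\textup{(a)}] every bundle has a nonnegative allowance, and every open bundle has allowance at most $1$;
\item[\textup{(b)}] exactly $k$ closed bundles are empty, all other closed bundles have $s$ items, and all open bundles have fewer than $s$ items;
\item[\textup{(c)}] every nonempty bundle $A_i$ contains an item $g$ with $q_{\bu}(A_i-g)\ge1$; and
\item[\textup{(d)}] $|P|<s$ and $q_{\bu}(P)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep the pool divided into an extra bundle $H$ and a set $R$ of unused items.
Initially all bundles are empty, exactly $k$ of them are closed, all levels are $1$, $H=\emptyset$, and $R=M$.
A bundle keeps its mark when it changes hands.
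While $R\ne\emptyset$, perform the following steps.
\begin{enumerate}
\item Move an item $g$ from $R$ to $H$.
\item Raise the levels by Lemma~\ref{lem:raise}, with $C$ the set of owners of open bundles.
\item If $q_{\bu}(H)<1$ or $|H|=s$, insert $H$ along a path from an agent who accepts it to the owner of a full open bundle.
Mark the inserted bundle closed if it has $s$ items, and open otherwise.
The released bundle becomes the new $H$.
\end{enumerate}

We claim that before each iteration the pair is supported, (a)--(c) hold, and (d) holds with $H$ in place of $P$.
This is true initially.
By (b), at most $k+\lfloor m/s\rfloor<n$ bundles are closed, so $C\ne\emptyset$ in Step~2, and the path needed in Step~3 exists.
After Steps~1 and~2 we have $|H|\le s$ and $q_{\bu}(H-g)\ge1$, and hence $q_{\bu}(H)\ge0$ by \eqref{eq:lip}.
Step~2 preserves (a)--(c), because it does not lower any level and it respects the cap on open bundles.

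If Step~3 does nothing, then $|H|<s$ and $q_{\bu}(H)\ge1$, as required.
Otherwise the inserted bundle satisfies (b), and it satisfies (c) with the item $g$.
It also satisfies (a), since it is marked open only if its allowance is below $1$.
The released bundle was open and full, so it has fewer than $s$ items and allowance $1$.
This proves the claim.
After $m$ iterations we have $R=\emptyset$ and $P=H$.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:fill} with $k=0$ and $s=m+1$.
All bundles are open, so the output is a state.
While $|P|\ge t$, saturate the state by Lemma~\ref{lem:raise} and apply Lemma~\ref{lem:rotate} with $S_{i,g}=A_i+g$.
Each round shrinks the pool, so there are at most $m$ rounds.

The levels never decrease and the pool only loses items, so $q_{\bu}(P)\ge1$ throughout.
Property (c) of Lemma~\ref{lem:fill} also persists, since an item is added only to a full bundle.
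By \eqref{eq:unenvied}, the final allocation is EF1 and its pool is unenvied.
The subsidies are obtained from \eqref{eq:ef} as before.
\end{proof}

Instead of donating the pool, we may hand it to one of the agents.

\begin{corollary}\label{cor:one}
Let $n\ge2$ and $z\in N$.
In polynomial time we can compute a complete allocation and subsidies in $[0,1]$ such that no agent other than $z$ envies anyone.
If $v_z$ is identically zero, the outcome is envy-free.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:fill} to the agents other than $z$, with $k=0$ and $s=m+1$, and pay each of them the allowance of her bundle.
Give $z$ the pool and a subsidy of $1$.
Since $q_{\bu}(P)\ge1$, nobody envies $z$.
If $v_z$ is identically zero, then $z$ envies nobody, because no subsidy exceeds hers.
\end{proof}

For chores, the levels have to be lowered as the bundles grow, and the cycle is found by following arcs backwards.

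\begin{theorem}\label{thm:chores}
Suppose that $-1\le v_i(S+g)-v_i(S)\le0$ for all $i$, $S$, and $g$.
In polynomial time we can compute an envy-free pair $(\bA,\bp)$ with $\max_ip_i\le1$, $\sum_ip_i\le n-1$, and $|P|\le n-1$.
\end{theorem}
\begin{proof}
In place of \eqref{eq:lip} we now have $q_{\bu}(S)\le q_{\bu}(S+g)\le q_{\bu}(S)+1$.
We maintain a state $(\bA,\bu)$.
As long as $|P|\ge n$, we also attach distinct items $g_j\in P$ to the bundles $A_j$ so that $q_{\bu}(A_j+g_j)\ge1$.
We start with empty bundles, all levels equal to $1$, and arbitrary attached items.
It suffices to show how to shrink the pool when $|P|\ge n$.

Define $p_j$ and $\ell(j,i)$ as in the proof of Lemma~\ref{lem:raise}.
Add a source with an arc of length
\[
\min_j\bigl(u_i-v_i(A_j+g_j)-1\bigr)\ge0
\]
to each agent $i$.
Let $d_i$ be the distance from the source to $i$, fix a shortest-path tree, and set $u_i'=u_i-d_i$.
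For all $i,j\in N$,
\[
u'_i-v_i(A_j)=p_j+\ell(j,i)-d_i\ge p_j-d_j,
\]
with equality if $i=j$ or if $(j,i)$ is a tree arc.
Hence $(\bA,\bu')$ is supported and $q_{\bu'}(A_j)=p_j-d_j\le1$.
The arcs leaving the source ensure that $q_{\bu'}(A_j+g_j)\ge1$, and so $q_{\bu'}(A_j)\ge0$.

If the parent of agent $i$ in the tree is an agent $j$, put $f(i)=j$ and $B_i=A_j$.
If the parent is the source, then $u'_i-v_i(A_j+g_j)=1$ for some $j$.
In that case put $f(i)=j$ and $B_i=A_j+g_j$, which is a full set.
Either way $i$ accepts $B_i$ at the levels $\bu'$.

Take a cycle of $f$.
It contains a child of the source, since the tree has no cycle.
Giving $B_i$ to every agent $i$ on the cycle yields a state with a smaller pool.
The bundles that did not grow keep their attached items.
Those that grew are full, so any other items of the pool may be attached to them.
\end{proof}

\section{Linear Bounds for Complete Allocations}\label{sec:complete}
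We return to goods and now require every item to be allocated.
We prove the following two theorems.

\begin{theorem}\label{thm:items}
For monotone valuations, we can compute in polynomial time an envy-free pair $(\bA,\bp)$ such that $\bA$ is complete and
\[
\sum_{i\in N}p_i\le 3n+\frac{8m}{n^{1/3}} .
\]
\end{theorem}

\begin{theorem}\label{thm:types}
For monotone valuations with $t$ types, the largest of which has $k$ agents, we can compute in polynomial time an envy-free pair $(\bA,\bp)$ such that $\bA$ is complete and
\[
\max_{i\in N}p_i\le 1+2\left\lceil\frac{t-1}{k}\right\rceil .
\]
In particular, a subsidy of $3$ per agent suffices if $t\le\sqrt n$ or $k\ge n/2$.
\end{theorem}

A small pool cannot simply be spread over arbitrary bundles, even one item per bundle.

\begin{example}
Let the valuations be additive.
The bundle $A_i$ consists of $n$ items, each worth $1$ to agents $i$ and $i+1$ and $0$ to the others.
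This allocation is envy-free without subsidies.
Let the pool be $\{g_1,\dots,g_{n-1}\}$, where $g_i$ is worth $1$ to agent $i+1$ and $0$ to the others.
Adding $g_i$ to $A_i$ for every $i<n$ produces the matrix of bundle values in \citet[Example~1]{Kawase}.
The minimum subsidies for these bundles are $0,1,\dots,n-1$.
\end{example}

Such accumulation does not occur if the items go to a group of agents who are indifferent among their own shares.

\begin{lemma}\label{lem:park}
Let $(\bA,\bp)$ be envy-free with pool $P$, and let $K\subseteq N$ be a nonempty set such that
\begin{equation}\label{eq:clique}
v_i(A_i)+p_i=v_i(A_j)+p_j\qquad(i,j\in K).
\end{equation}
Put $c=\lceil |P|/|K|\rceil$.
In polynomial time we can compute an envy-free pair $(\bA',\bp')$ and a permutation $\tau$ of $N$ such that $\bA'$ is complete and $p'_i\le p_{\tau(i)}+2c$ for all $i\in N$.
\end{lemma}
\begin{proof}
Distribute $P$ among the bundles $A_j$ with $j\in K$, adding at most $c$ items to each.
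Let $B_1,\dots,B_n$ be the resulting bundles, so that $B_j=A_j$ for $j\notin K$.
Put $u_i=v_i(A_i)+p_i$ and $w_{i,j}=v_i(B_j)+p_j-u_i$.
Envy-freeness, the bounds on the marginals, and \eqref{eq:clique} give
\begin{align}
&w_{i,j}\le0\ \ (i\in N)\quad\text{and}\quad w_{j,j}=0 &&\text{for } j\notin K,\label{eq:out}\\
&w_{i,j}\le c\ \ (i\in N)\quad\text{and}\quad w_{i,j}\ge0\ \ (i\in K) &&\text{for } j\in K.\label{eq:in}
\end{align}
Solving the assignment problem for $w$ and its dual, we obtain in polynomial time a permutation $\sigma$ and vectors $\bm x,\bm y\in\mathbb{R}^N$ with
\begin{equation}\label{eq:dual}
w_{i,j}+y_j\le x_i\quad(i,j\in N),\qquad\text{with equality for } j=\sigma(i).
\end{equation}
Add a common constant to all $x_i$ and $y_j$ so that $\max_{j\in K}y_j=0$.
Then $x_i\ge0$ for every $i\in K$, by \eqref{eq:in} and \eqref{eq:dual}.
We will truncate this dual solution so that it has a small range.
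Let
\[
L=\{i\in N: x_i<0\}\qquad\text{and}\qquad U=\{i\in N: x_i>c\}.
\]

Consider $j\in L$.
Then $j\notin K$, so $y_j\le x_j<0$ by \eqref{eq:out} and \eqref{eq:dual}.
The agent $i=\sigma^{-1}(j)$ has $x_i=w_{i,j}+y_j<0$, and thus belongs to $L$.
Therefore $\sigma(L)=L$, and $y_j<0$ on $L$.

Consider $i\in U$ and $j=\sigma(i)$.
If $j\in K$, then $x_i=w_{i,j}+y_j\le c$, a contradiction.
Hence $j\notin K$, and \eqref{eq:out} and \eqref{eq:dual} give $x_j\ge y_j\ge x_i>c$.
Therefore $\sigma(U)=U$, the set $U$ is disjoint from $K$, and $y_j>c$ on $U$.

It follows that we obtain a permutation $\tau$ by setting $\tau(i)=i$ on $L\cup U$ and $\tau(i)=\sigma(i)$ elsewhere.
Write $\langle a\rangle=\min\{\max\{a,0\},c\}$, and define
\[
x'_i=\langle x_i\rangle,\qquad
y'_j=\begin{cases}y_j&\text{if }j\in K,\\ \langle y_j\rangle&\text{if }j\notin K.\end{cases}
\]
We check that \eqref{eq:dual} holds for $\tau$, $\bm x'$, and $\bm y'$.
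If $j\in K$, then $w_{i,j}+y_j\le\min\{x_i,c\}\le x'_i$.
If $j\notin K$, then
\[
y'_j-x'_i\le\max\{y_j-x_i,\,0\}\le -w_{i,j}.
\]
For the equalities, first let $i\in L\cup U$.
Then $w_{i,i}=0$, and $x'_i$ and $y'_i$ are both $0$ or both $c$.
Now let $i\notin L\cup U$ and $j=\sigma(i)$, so that $j\notin L\cup U$ and $x_i'=x_i$.
If $j\in K$, then $y'_j=y_j$ by definition.
If $j\notin K$, then $0\le x_i\le y_j\le x_j\le c$, and again $y'_j=y_j$.
So the equality for $(i,j)$ is inherited from \eqref{eq:dual}.

Moreover, $-c\le y'_j\le c$ for all $j$.
This is clear for $j\notin K$.
For $j\in K$, the agent $i=\sigma^{-1}(j)$ is not in $L$, so $0\ge y_j=x_i-w_{i,j}\ge-c$.

Attach the subsidy $p_j+y'_j+c\in[p_j,\,p_j+2c]$ to $B_j$, and give this bundle and subsidy to agent $\tau^{-1}(j)$.
Agent $i$ values the share with index $j$ at
\[
v_i(B_j)+p_j+y'_j+c=u_i+c+w_{i,j}+y'_j\le u_i+c+x'_i,
\]
with equality for $j=\tau(i)$.
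Hence the outcome is envy-free.
\end{proof}

Condition \eqref{eq:clique} holds automatically if the agents of $K$ have the same valuation, and also if they all hold empty bundles.
These two cases give the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Take the outcome computed in Theorem~\ref{thm:main}, and let $K$ be a largest type.
Two agents of $K$ have the same valuation and do not envy each other, so \eqref{eq:clique} holds.
Since $|P|\le t-1$ and all subsidies are at most $1$, Lemma~\ref{lem:park} gives the bound.
If $t\le\sqrt n$, then $k\ge n/t\ge t$.
If $k\ge n/2$, then $t-1\le n-k\le k$.
In both cases $\lceil(t-1)/k\rceil\le1$.
\end{proof}

For Theorem~\ref{thm:items}, we keep about $n^{2/3}$ bundles empty until the end and pay their owners in money alone.
The size limit $s$ in Lemma~\ref{lem:fill} keeps the pool small enough for these bundles to absorb it.

\begin{proof}[Proof of Theorem~\ref{thm:items}]
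If $n<64$, apply Lemma~\ref{lem:park} to the empty allocation with zero subsidies and $K=N$.
The total subsidy is at most $2n\lceil m/n\rceil\le2n+2m\le2n+8m/n^{1/3}$.

Suppose that $n\ge64$.
Put $k=\lfloor n^{2/3}\rfloor$ and $s=\lfloor m/k\rfloor+1$.
Then
\[
\tfrac{15}{16}\,n^{2/3}\le k\le n/4\qquad\text{and}\qquad m/s<k .
\]
So Lemma~\ref{lem:fill} applies.
Let $(\bA,\bu)$ be its output, and put $p_i=q_{\bu}(A_i)$.
The pair $(\bA,\bp)$ is envy-free by \eqref{eq:ef}.

Fewer than $2k\le n/2$ bundles are closed.
Thus more than $n/2$ bundles are open, and one of them has at most $2m/n$ items.
Its owner has level at most $2m/n+1$, so every allowance is at most $q_{\bu}(\emptyset)=\min_iu_i\le2m/n+1$.
As open bundles have allowance at most $1$, we obtain
\begin{equation}\label{eq:before}
\sum_{i\in N}p_i\le n+2k\cdot\frac{2m}{n}\le n+\frac{4m}{n^{1/3}} .
\end{equation}

Let $K$ be the set of owners of the $k$ closed empty bundles.
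They all receive the subsidy $q_{\bu}(\emptyset)$, so \eqref{eq:clique} holds.
Since $|P|\le s-1\le m/k$, we have
\[
c=\left\lceil\frac{|P|}{k}\right\rceil\le\frac{m}{k^2}+1\le\frac{2m}{n^{4/3}}+1 .
\]
Lemma~\ref{lem:park} now yields a complete allocation and increases the total subsidy by at most $2cn\le2n+4m/n^{1/3}$.
Together with \eqref{eq:before}, this proves the theorem.
\end{proof}

\end{document}
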